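\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Te}{Teichm\"uller }
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\C}{\mathbb C}
\newcommand{\len}{\operatorname{len}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}

\title[Harmonic maps along Teichm\"uller rays]{Convergence and divergence of harmonic maps along Teichm\"uller rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the harmonic diffeomorphisms to a fixed hyperbolic surface converge as the domain moves along a \Te ray. For every ray and every target, they converge on the conformal limit if and only if the solutions of a linear Dirichlet problem do, and the linear limit identifies the harmonic one. For almost every ray, the criterion compares a Lyapunov exponent with $1/3$. Explicit rays in genus two have one limit, a continuum of limits, or none. It follows that Gupta's subsequential limit theorem needs an additional hypothesis, and that a question of Pan and Wolf has a negative answer.
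\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\ge2$, and let $f:S\to Y$ be an orientation-preserving diffeomorphism to a hyperbolic surface. By the classical work of Eells--Sampson, Hartman, Al'ber, Sampson and Schoen--Yau, each complex structure on $S$ determines a unique harmonic map homotopic to $f$, and this map is a diffeomorphism. We ask what happens to it along a \Te ray.

Fix a complex structure on $S$ and a non-zero holomorphic quadratic differential $\Psi$, with natural coordinates $x+iy$. For $t\geq1$ let $X_t$ be the flat surface with natural coordinates $\xi=x+ity$, and let $h_t:X_t\to Y$ be the harmonic map. Let $\lambda$ be the measured geodesic lamination on $Y$ corresponding to the horizontal foliation. Seen from the zeroes of $\Psi$, the surfaces $X_t$ converge to the \emph{conformal limit} $(X_\infty,\Psi_\infty)$, a punctured surface made of half-planes and half-cylinders. Compact subsets of $X_\infty$ embed canonically in $X_t$ for large $t$, and convergence of maps will refer to these embeddings unless we say otherwise.

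Gupta \cite[Theorem 1.1]{Gu1} states that a subsequence of the $h_t$ always converges to a harmonic map from $X_\infty$ onto $Y\setminus\lambda$. His proof builds on Minsky's estimates \cite{Min}, and the Jenkins--Strebel case goes back to Wolf \cite{Wo1}. The natural strengthening is that the whole family converges, to a limit that can be identified. Pan and Wolf \cite[Remark 1.2]{PW} ask the corresponding question for harmonic map rays. They answer it when $\lambda$ is maximal, and they expect a positive answer in general.

We shall see that these statements are false in general, the subsequential one included, and we give the exact condition for convergence. It is linear. Let $G\subset S$ consist of the zeroes, the horizontal saddle connections, and the initial unit segments of the other horizontal separatrices. The geodesics of $\lambda$, identified with their neighbours along horocycles, form a flat bundle $\A$ of affine lines over $S\setminus G$ (see \S3). Let $u_t$ be the section of $\A$ that is harmonic on $X_t\setminus G$ and has fixed boundary values on $G$. Locally, $u_t$ is an ordinary real harmonic function. The components $S_i$ of $S\setminus G$ are cylinders and minimal components of the foliation. They correspond to the components $\lambda_i$ of $\lambda$, and we put
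\[
c_i=\len_Y(\lambda_i)/\operatorname{Area}_\Psi(S_i).
\]

\begin{thm}[Convergence criterion]\label{thm1}
Let $\Psi$ and $Y$ be arbitrary, and let $t_n\to\infty$.
\begin{enumerate}
\item[(a)] The energies of the maps $h_{t_n}$ on the unit neighbourhood of $G$ are bounded if and only if those of the sections $u_{t_n}$ are. In that case both sequences have convergent subsequences.
\item[(b)] The maps $h_{t_n}$ converge on $X_\infty$ if and only if the sections $u_{t_n}$ converge on $X_\infty\setminus G$.
\item[(c)] Suppose that the limits $h$ and $u$ exist. Then $h$ is a harmonic diffeomorphism from $X_\infty$ onto $Y\setminus\lambda$. If $\Phi$ is its Hopf differential, then $\sqrt\Phi-\partial u$ is square-integrable near the punctures, and $4\Phi/\Psi_\infty\to c_i^2$ at each puncture facing $S_i$.
\end{enumerate}
\end{thm}

Thus $\Phi$ has the pole orders of $\Psi_\infty$, and it has the principal parts of $(\partial u)^2$ in the sense of \cite{Gu2}. The target enters the criterion only through the class $\sigma(Y)$ of $du_t$ in the first cohomology of $S\setminus G$, twisted by the orientation of the leaves. This class does not depend on $t$.

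\begin{cor}\label{cor1}
\begin{enumerate}
\item[(a)] Suppose that on each minimal component $\sigma(Y)$ is a combination of $[dx]$ and $[dy]$. Then the whole family $h_t$ converges, and $\Phi$ has the principal parts of $c_i^2\Psi_\infty/4$. This applies to every $Y$ when $\Psi$ is a Jenkins--Strebel differential.
\item[(b)] If some $\lambda_i$ is not uniquely ergodic, then for $Y$ outside a proper analytic subset of \Te space no subsequence converges.
\end{enumerate}
\end{cor}

For a typical ray the criterion becomes a numerical one. Remove from $\sigma(Y)$ its components along $[dx]$ and $[dy]$, and let $N(t)$ be the Hodge norm of the remainder on $X_t$.

\begin{thm}[The threshold $1/3$]\label{thm2}
For almost every $\Psi$ in the principal stratum, and for every $Y$, the Lyapunov exponent $\theta=\lim_{t\to\infty} 2\log N(t)/\log t\in[-\infty,\infty)$ exists, and:
\begin{enumerate}
\item[(a)] If $\theta<1/3$, the whole family $h_t$ converges, and the limit has Hopf differential $c_1^2\Psi_\infty/4$.
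\item[(b)] If $\theta>1/3$, no subsequence converges.
\end{enumerate}
In genus two, (a) holds on a non-empty hyperplane section of \Te space in shear coordinates, and (b) holds for all other $Y$.
\end{thm}

The definition of convergence in \cite{Gu1} allows arbitrary almost conformal identifications of the domains. One might hope to use this freedom to restore convergence, but part (c) of the next theorem rules that out. Part (d) answers the question of Pan and Wolf. To state it, let $Y_{s,t}$ be the hyperbolic surface such that the harmonic map $X_t\to Y_{s,t}$ has $s$ times the Hopf differential of $h_t$. The path $s\mapsto Y_{s,t}$, $s\ge1$, is the \emph{harmonic map ray} from $X_t$ through $Y$.

\begin{thm}[Examples]\label{thm3}
There are three pseudo-Anosov axes in genus two, each with $X_\infty=\C$ and $Y\setminus\lambda$ an ideal hexagon, with the following properties. Here ``generic'' means outside a proper analytic subset.
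\begin{enumerate}
\item[(a)] Along the first, $h_t$ converges for every $Y$.
\item[(b)] Along the second, the family $h_t$ is precompact for every $Y$, and has uncountably many limits for generic $Y$.
\item[(c)] Along the third, for generic $Y$, there are no $t_n\to\infty$, $R_n\to\infty$ and $(1+o(1))$-quasiconformal embeddings $\psi_n:\{|\zeta|<R_n\}\to X_{t_n}$ such that $h_{t_n}\circ\psi_n$ converges locally uniformly to a map with image $Y\setminus\lambda$.
\item[(d)] Along the second, there are $Y$ and $s>1$ such that $Y_{s,t}$ has no limit as $t\to\infty$.
\end{enumerate}
\end{thm}

\textit{Remarks.} (i) The argument in \cite[\S4.1]{Gu1} passes from the projective convergence of the horizontal foliations of the Hopf differentials to the convergence of their supports. Projective convergence does not detect leaves of weight $o(t)$ that cross $Y\setminus\lambda$. The existence theorem deduced in \cite{Gu1} has an independent proof in \cite{Gu2}.

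(ii) Harmonic map rays do converge along subsequences, and they converge along the dual rays of Pan and Wolf \cite[Theorems 1.1 and 1.3]{PW}.

(iii) We do not decide which case of Theorem \ref{thm2} is typical when $g\ge3$, and that theorem says nothing when $\theta=1/3$. Proposition \ref{coef} gives an exact criterion in all these cases.

\medskip
The proofs use the estimates of Minsky and Wolf \cite{Min,Wo2} and the horocyclic foliation of Thurston and Bonahon \cite{Th,Bon}. The idea that Lyapunov exponents govern deviations along a foliation is due to Zorich and Forni \cite{Zo,Fo}. Our main observation is that the ratio of two quadratic differentials on $X_t$ is a meromorphic function. A bound near $G$ therefore spreads over the whole surface by the maximum principle, and forces the ratio to be almost constant on each $S_i$. This needs no assumption on the dynamics of the ray.

\section{Preliminaries}

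Throughout, $C$ and $\alpha$ denote positive constants that may change from line to line and do not depend on $t$ or $n$.

\subsection{Harmonic maps between surfaces}

Let $h$ be a harmonic map to a hyperbolic surface. In a conformal coordinate $\xi$, the pulled-back metric is $\Phi+e|d\xi|^2+\overline\Phi$. Here $\Phi$ is the Hopf differential and $e=|\partial h|^2+|\bar\partial h|^2$ is the energy density. If the Jacobian $J=|\partial h|^2-|\bar\partial h|^2$ is non-negative, then
\begin{equation}\label{energy}
2|\Phi/d\xi^2|\le e\le 2|\Phi/d\xi^2|+J .
\end{equation}
We use two standard interior estimates. A bound on the energy in an open set bounds all derivatives on compact subsets. Also, $|dh|$ at the centre of a unit disc is at most $C$ times the diameter of the image of the disc in $\HH$ \cite{Ch}.

Let $v,h$ be smooth maps to $\HH$ with $h$ harmonic, and let $d=d(v,h)$. The formula for the Hessian of the distance gives, as in \cite{SY}, the distributional inequality
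\begin{equation}\label{dist}
\Delta d\ \ge\ -|\tau(v)|+\tanh(d/2)\,|dv^\perp|^2 .
\end{equation}
Here $\tau(v)$ is the tension field, and $dv^\perp$ is the component of $dv$ orthogonal to the geodesic from $v$ to $h$. Bounded subharmonic functions on a connected punctured surface are constant. So \eqref{dist} has the following consequence.

\begin{lem}\label{uniq}
Let $v,h$ be harmonic maps to $\HH$ from the universal cover of a connected punctured surface, equivariant for the same representation. If $d(v,h)$ is bounded and $v$ is a local diffeomorphism, then $v=h$. \qed
\end{lem}

\begin{lem}\label{embed}
Let $h$ be a locally uniform limit of orientation-preserving harmonic embeddings of a connected surface. Then either $h$ is an embedding or $J\equiv0$. In the second case $\Phi$ vanishes everywhere or nowhere.
\end{lem}

\begin{proof}
The approximating maps satisfy $\Delta\log|\partial h_n|^2=2J_n$, and the right side is locally bounded. By Harnack's inequality, either $h$ is constant or $\partial h$ never vanishes. In the latter case $J>0$ at the zeroes of $\Phi$. Elsewhere $w=\frac12\log(|\partial h|/|\bar\partial h|)\ge0$ satisfies $\Delta w=2\sinh 2w$ in the $\Phi$-metric, so $w>0$ or $w\equiv0$. Finally, a local diffeomorphism that is a limit of injective maps is injective.
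\end{proof}

\subsection{Geometric estimates}

In a natural coordinate $\zeta=\zeta_1+i\zeta_2$ of $\Phi$, the pulled-back metric is $4\cosh^2w\,d\zeta_1^2+4\sinh^2w\,d\zeta_2^2$. The exponential decay of $w$ gives the following estimate; see \cite[\S3]{Min}, \cite{Wo2} and \cite[\S3]{HTTW}.

\begin{prop}\label{gest}
Let $h$ be an orientation-preserving harmonic local diffeomorphism to $\HH$, defined on a disc $|\zeta|<r$ where $\Phi=d\zeta^2$. Fix $r_0$ and suppose $r\ge r_0+1$. Then on $|\zeta|\le r_0$ we have $w\le Ce^{-r}$, and in Fermi coordinates along some geodesic, $h$ differs from $(2\zeta_1,0)$ by at most $Ce^{-r}$ in $C^2$. The constant depends only on $r_0$.
\end{prop}

\begin{prop}[Han--Tam--Treibergs--Wan \cite{HTTW}]\label{poly}
An orientation-preserving harmonic embedding $\C\to\HH$ whose Hopf differential is a polynomial of degree $m$ has as its image an ideal $(m+2)$-gon. It is determined by its Hopf differential up to isometry.
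\end{prop}

The uniqueness follows from the maximum principle, since $w\to0$ at infinity. In particular a monomial gives a regular polygon.

A bi-infinite curve in $\HH$ with geodesic curvature $|k|\le1/2$ lies within a universal distance of a geodesic. In terms of arc length, its distance from that geodesic at the point $s$ is at most
\begin{equation}\label{curv}
C\int e^{-|s-s'|}\,|k(s')|\,ds' ,
\end{equation}
and the same bound holds for the derivative of the signed distance. Indeed, the hyperbolic sine $D$ of the signed distance is a bounded solution of $D''-D=O(|k|)$.

\begin{lem}\label{diam}
Let $F$ be holomorphic on a compact connected Riemann surface $W$ with boundary curves $\gamma_1,\dots,\gamma_m$. Then $\diam F(W)\le\sum_j\diam F(\gamma_j)$.
\end{lem}

\begin{proof}
By the open mapping theorem, the boundary of $F(W)$ lies in the union of the convex hulls of the $F(\gamma_j)$. Hence $F(W)$ misses the unbounded complementary component of this union. The claim follows because $F(W)$ is connected.
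\end{proof}

\section{\Te rays and the linear problem}

\subsection*{Conformal limits}
The surface $X_\infty$ is obtained by attaching half-planes and half-cylinders to the horizontal critical graph, which contains $G$; see \cite[\S3]{Gu1}. Let $\rho$ denote the distance to $G$, both on $X_\infty$ and on $X_t$, and let $K_R=\{\rho\le R\}$. For fixed $R$ and large $t$, there is an isometry from $K_R\subset X_\infty$ onto $K_R\subset X_t$ that is the identity on $G$. We use it to identify the two sets.

A shortest segment from $G$ either is vertical or starts at a free end of $G$. So $K_R\subset X_t$ has area at most $C(1+R)^2$ for all $t$ and $R$. Also, $\rho$ is locally an infimum of Euclidean distance functions, so $\Delta\rho\le1/\rho$ in the sense of distributions. Therefore, uniformly in $t$,
\begin{equation}\label{rho}
\int_{X_t\setminus K_R}e^{-\alpha\rho}\le Ce^{-\alpha R/2},\qquad
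\Delta e^{-\alpha\rho}\ge\tfrac12\alpha^2e^{-\alpha\rho}\quad\text{where }\rho>2/\alpha .
\end{equation}

\begin{lem}\label{const}
Let $F_n$ be holomorphic functions on $X_{t_n}\setminus G$ that are uniformly bounded on $\partial K_{1/2}$, where $t_n\to\infty$. Then they are uniformly bounded outside $K_{1/2}$. Along a subsequence, there are constants $b_i$ with
\[
\lim_{R\to\infty}\ \limsup_{n\to\infty}\ \sup_{S_i\setminus K_R}|F_n-b_i|=0 .
\]
\end{lem}

\begin{proof}
The bound is the maximum principle. A subsequence converges on $X_\infty\setminus K_{1/2}$ to a bounded holomorphic function, which extends over the punctures. So $F_n$ has small oscillation on each component of $\partial K_R$ when $R$, and then $n$, is large. The surface $S_i\setminus K_R$ is connected and has a fixed number of boundary curves, so Lemma \ref{diam} applies.
\end{proof}

\subsection*{The bundle of leaves}
We recall the correspondence between foliations and laminations \cite{Le}. Fix a lift $\tilde f:\tilde S\to\HH$. If $z\in\tilde S$ lies on a non-singular leaf, let $\ell(z)$ be the geodesic with the same endpoints as the image of that leaf. We ignore the null set of singular leaves when convenient.

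The components of $X_\infty$ correspond to those of $Y\setminus\lambda$. The universal cover of a component of $X_\infty$ is a union of half-planes $H$, some of which may cover half-cylinders. They correspond to the boundary leaves $\ell_H$ of a complementary region of $\tilde\lambda$, and $\ell_H$ is the limit of $\ell(z)$ as $z$ approaches $\partial H$ from the side of $H$. The two half-planes along an infinite separatrix give asymptotic leaves. Each region has at least three boundary leaves, and
\begin{equation}\label{three}
\text{no three of the leaves $\ell_H$ of one region share an endpoint.}
\end{equation}

Consider a flat rectangle in $\tilde S$ that misses the lift of $G$. The geodesics $\ell(z)$ for $z$ in the rectangle, together with their limits, form an ordered family. Its gaps are wedges between asymptotic geodesics. Foliate each wedge by the geodesics ending at its vertex. The orthogonal trajectories of the resulting foliation define isometries $\Theta:\ell(z')\to\ell(z)$, which are compatible with composition \cite[\S2]{Bon}. Disjoint geodesics through nearby points are almost parallel. So there is a universal $\epsilon_0>0$ such that
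\begin{equation}\label{theta}
d(p,\Theta p)\le 2\,d(p,\ell(z))\qquad\text{if $p\in\ell(z')$ and } d(p,\ell(z))\le\epsilon_0 .
\end{equation}

\begin{defn}
The \emph{bundle of leaves} $\A$ is the flat bundle of affine lines over $S\setminus G$ with fibre $\ell(z)$ and parallel transport $\Theta$.
\end{defn}

Its linear part $L$ is the line bundle tangent to the horizontal foliation. For a section $u$, the differential $du$ is a closed $L$-valued form, as are $dx$ and $dy$. Hence $\partial_xu$ and $\partial u/d\xi$ are well-defined functions. The class of $du$ is the class $\sigma(Y)\in H^1(S\setminus G;L)$ of the Introduction. We write $\bar u(z)\in\ell(z)\subset\HH$ for $u$ regarded as an equivariant map to $\HH$. This map is usually discontinuous.

By one-sided limits, $\A$ extends to the compact surface obtained by cutting $S$ along $G$. Fix any Lipschitz section $u_0$ over that surface. Then $|du_0|\le C$ on every $X_t$, and $d(\bar u_0,\tilde f)\le C$ by compactness. The map $\bar u_0$ sends each leaf to its geodesic with degree one. So does the nearest-point projection of any smooth map $h$ homotopic to $f$. Therefore (compare \cite[\S3]{Min})
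\begin{equation}\label{length}
\int_{S_i}\partial_xu_0\,dx\,dy=\len_Y(\lambda_i)\le\int_{S_i}|\partial_xh|\,dx\,dy .
\end{equation}
The same holds with $dy$ replaced by any other transverse measure.

\begin{defn}
The section $u_t$ is the minimizer of $\int_{X_t}|du|^2$ among all sections with $u-u_0\in H^1_0(S\setminus G;L)$.
\end{defn}

Transport along vertical segments identifies $\A$ over $K_R\setminus G$ with a bundle over $X_\infty\setminus G$ that does not depend on $t$, and whose fibre over $H$ is $\ell_H$. So it makes sense to ask whether the $u_t$ converge locally uniformly on $X_\infty\setminus G$.

\section{Proof of Theorem \ref{thm1}: Convergence criterion}

Write $h_n$, $\Phi_n$ and $u_n$ for the harmonic map, its Hopf differential and the harmonic section at time $t_n$. We use the same letters for lifts. The proof has four steps.

\begin{itemize}
\item[\textit{Step 1.}] If the $u_n$ have bounded energy on $K_1$, then $du_n$ is close to $c_i\,dx$ far from $G$.
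\item[\textit{Step 2.}] Smoothing $\bar u_n$ then gives an almost harmonic map, and $h_n$ stays within a bounded distance of it.
\item[\textit{Step 3.}] Conversely, if the $h_n$ have bounded energy on $K_1$, then $h_n(z)$ is exponentially close to $\ell(z)$. This identifies the image of the limit.
\item[\textit{Step 4.}] Projecting $h_n$ to the leaves then gives a section that is close to $u_n$ in energy.
\end{itemize}

We pass to subsequences freely. This suffices for (a), because a numerical sequence is bounded if each of its subsequences has a bounded subsequence.

\subsection{Step 1: Bounded sections}

Assume in Steps 1 and 2 that $\int_{K_1}|du_n|^2\le C$. The holomorphic functions $F_n=2\partial u_n/d\xi=\partial_xu_n-it_n^{-1}\partial_yu_n$ are bounded on $\partial K_{1/2}$, so Lemma \ref{const} applies. In particular the $u_n$ have bounded energy on each $K_R$. By the Poincar\'e inequality, a subsequence converges to a harmonic section $u$ with the same boundary values.

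Since $u_n-u_0$ vanishes on $G$, the divergence theorem and \eqref{length} give
\[
\int_{S_i}F_n\,t_n\,dx\,dy=t_n\len_Y(\lambda_i)+O(1).
\]
The area of $S_i$ is $t_n\operatorname{Area}_\Psi(S_i)$, and each $K_R$ contributes $O(1)$ to the integral. Hence
\begin{equation}\label{bc}
b_i=c_i .
\end{equation}
Fix $R$ such that $|du_n-c_i\,dx|\le c_i/2$ on $S_i\setminus K_R$ for all $i$ and all large $n$.

\subsection{Step 2: An almost harmonic map}

\begin{lem}\label{almost}
There are smooth equivariant maps $v_n:\tilde X_{t_n}\to\HH$ with the following properties.
\begin{enumerate}
\item[(i)] They are bounded in $C^2$ on compact subsets of $\tilde X_\infty$.
\item[(ii)] Outside a fixed $K_{R_1}$ we have $|\tau(v_n)|+d(v_n,\bar u_n)\le Ce^{-\alpha\rho}$.
\item[(iii)] At height greater than $R_1$ in each half-plane, $v_n\to\bar u$ locally in $C^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho(z)$ be large and let $z'$ be within distance $2$ of $z$. We claim that
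\begin{equation}\label{close}
d\big(\bar u_n(z'),\Theta\bar u_n(z')\big)\le Ce^{-\alpha\rho(z)},\qquad\text{where }\Theta:\ell(z')\to\ell(z).
\end{equation}
This is trivial in a cylinder, where $\ell(z')=\ell(z)$. In a minimal component, take the vertical segment from $z'$ to the leaf of $z$. Slide it horizontally, in each direction, until it first meets the lift of $K_R$. This happens after a finite distance, which is at least $\rho(z)-R-2$.

In its final positions the segment lies in the lift of $\{R\le\rho\le R+2\}$. There $u_n-u_0$ is bounded, so $\bar u_n$ is within a bounded distance of $\tilde f$. Along the way $\partial_xu_n\ge c_i/2$. Thus $\ell(z')$ is within distance $C$ of $\ell(z)$ at two points, which lie on opposite sides of $\bar u_n(z')$ and at distance at least $c_i(\rho(z)-R-2)/2$ from it. It follows that $d(\bar u_n(z'),\ell(z))\le Ce^{-\alpha\rho(z)}$, and \eqref{theta} gives \eqref{close}.

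Let $k$ be a smooth radial probability density supported in the unit disc. Where $\rho$ is large, define $v_n(z)$ as the centre of mass of $\bar u_n$ for the weight $k(\,\cdot-z)$. It is the solution $v$ of
\[
\int k(z'-z)\exp_v^{-1}\bar u_n(z')\,dz'=0 .
\]
By the implicit function theorem, this smoothing is Lipschitz from $L^\infty$ to $C^2$ on maps with values in a ball of fixed radius. It leaves the map $\Theta\bar u_n$ unchanged, by the mean value property, since that map is a harmonic function with values in $\ell(z)$. So by \eqref{close}, near $z$ the map $v_n$ is within $Ce^{-\alpha\rho(z)}$ in $C^2$ of a harmonic map. This proves (ii). Inside a half-plane $\bar u_n\to\bar u$ locally uniformly, by \eqref{theta}, and this proves (iii).

Finally, on a fixed collar, interpolate along geodesics between $v_n$ and a fixed smooth equivariant map on the lift of $K_{R_1}$. The two maps are a bounded distance apart, so (i) holds.
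\end{proof}

\begin{prop}\label{bounded}
The functions $d_n=d(v_n,h_n)$ are uniformly bounded on $X_{t_n}$.
\end{prop}

\begin{proof}
Integrate \eqref{dist} over the closed surface $X_{t_n}$. By Lemma \ref{almost} and \eqref{rho},
\begin{equation}\label{perp}
\int_{X_{t_n}}\tanh(d_n/2)\,|dv_n^\perp|^2\le C .
\end{equation}
Also by \eqref{dist} and \eqref{rho}, the function $d_n+Ce^{-\alpha\rho}$ is subharmonic outside a fixed $K_{R_2}$. Hence $M_n=\max d_n$ satisfies $M_n\le\max_{K_{R_2}}d_n+C$.

Suppose that $M_n\to\infty$. The interior gradient estimate gives $|dh_n|\le CM_n$ on compact sets. So a subsequence of $d_n/M_n$ converges locally uniformly on $X_\infty$. The limit is subharmonic, is at most $1$, and attains the value $1$. It therefore equals $1$ on some component $Z$.

On a compact connected subset of $\tilde Z$, the values of $h_n$ now lie at distance at least $M_n/2-C$ from a base point of $\HH$. In the disc model they form a set of Euclidean diameter at most $CM_ne^{-M_n/2}$. So a subsequence of $h_n$ converges on $\tilde Z$ to a constant $\zeta\in\partial\HH$, which is fixed by $\pi_1(Z)$.

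By \eqref{three}, there is a half-plane $H\subset\tilde Z$ such that $\zeta$ is not an endpoint of $\ell_H$. It does not cover a half-cylinder, since $\zeta$ is fixed, so its interior embeds in $Z$. Let $\vartheta$ be the angle between $\ell_H$ and the direction of $\zeta$. Each sufficiently high horizontal line in $H$ is mapped onto $\ell_H$ by $\bar u$, with speed at least $c_i/2$. Along such a line,
\[
\int|\partial_x\bar u^\perp|^2\,dx\ge\frac{c_i}2\int_{\ell_H}\sin^2\vartheta>0 ,
\]
where $\perp$ refers to the direction of $\zeta$. Integrating over all heights gives an infinite integral. By Lemma \ref{almost}(iii) and Fatou's lemma, this contradicts \eqref{perp}.
\end{proof}

By the gradient estimate, the $h_n$ have bounded energy on $K_1$. Moreover,
\begin{equation}\label{near}
\text{each limit of the $h_n$ lies within a bounded distance of $\bar u$ outside $K_{R_1}$.}
\end{equation}

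\subsection{Step 3: Bounded harmonic maps}

Assume in Steps 3 and 4 only that the $h_n$ have bounded energy on $K_1$. Lemma \ref{const} now applies to $F_n=\Phi_n/d\xi^2$. By \eqref{energy}, the energy is bounded on each $K_R$. So a subsequence converges smoothly to a harmonic map $h:X_\infty\to Y$, with Hopf differential $\Phi$.

We have $|\partial_xh_n|^2=e+2\re F_n$, and the integral of $J$ is the area of $Y$. By \eqref{energy}, the mean of $|\partial_xh_n|^2$ over $S_i$ tends to $2|b_i|+2\re b_i$. By \eqref{length} this mean is at least $c_i^2$. Hence $b_i\notin(-\infty,0]$.

Consequently, outside a fixed $K_{R_0}$, the principal root $\sqrt{F_n}$ is defined and its real part is bounded below by a positive constant. There we put
\[
\eta_n=2\re\big(\sqrt{F_n}\,d\xi\big),
\]
which is a harmonic $L$-valued form. The $\Phi_n$-distance from $z$ to the zeroes of $\Phi_n$ is at least $\alpha(\rho(z)-R_0)$. So Proposition \ref{gest} gives the following, when $\rho(z)$ is large.
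\begin{itemize}
\item[($*$)] On the disc of radius $2$ about $z$, the map $h_n$ is within $Ce^{-\alpha\rho(z)}$ in $C^2$ of a map into a geodesic whose differential is $\eta_n$.
\end{itemize}

\begin{lem}\label{leaves}
Outside a fixed compact neighbourhood of $G$, and for large $n$, we have $d(h_n(z),\ell(z))\le Ce^{-\alpha\rho(z)}$. Moreover, for each large $R$ and all large $n$, every non-singular leaf of $\lambda$ lies within distance $Ce^{-\alpha R}$ of $h_n(X_{t_n}\setminus K_R)$.
\end{lem}

\begin{proof}
We steer the leaves around $K_R$. Fix a small $\kappa>0$, and let $\gamma$ be a non-singular horizontal leaf. For a large $D=D(R,\kappa)$, and for large $n$, each passage of $\gamma$ through $K_R$ is part of a long horizontal chord of $K_D$ in a half-plane, or else $\gamma$ is closed and lies in a half-cylinder. In the first case, replace the chord by a graph that passes above $K_R$, agrees with the chord near its ends, and has first and second derivatives at most $\kappa$. In the second case, replace $\gamma$ by a parallel leaf above $K_R$. The new curve $\gamma'$ avoids $K_R$, agrees with $\gamma$ outside $K_D$, and is at a bounded distance from $\gamma$ in the universal cover.

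If $\kappa$ is small, $\eta_n$ is bounded below on the unit tangent vectors of $\gamma'$. By ($*$), the curve $h_n\circ\gamma'$ then has speed bounded below and geodesic curvature at most $Ce^{-\alpha\rho}$. For large $R$ this is as small as we please. The curve has the same endpoints as $h_n\circ\gamma$, namely those of the geodesic $\ell$ corresponding to $\gamma$. By \eqref{curv} it runs monotonically along the whole of $\ell$, within distance $Ce^{-\alpha R}$. This proves the second statement.

For the first, fix $R$ and let $\rho(z)>D$, so that $z\in\gamma'$. Apply \eqref{curv} at $z$, and use that $\rho$ is $1$-Lipschitz.
\end{proof}

It follows that we may take the geodesic in ($*$) to be $\ell(z)$, oriented as the leaf through $z$.

It also follows that the lifts $h_n$ are bounded on compact subsets of $\tilde X_\infty$. To see this, choose points with large $\rho$ in three half-planes of one component. Their images are within a bounded distance of each other, and they are close to geodesics that converge to the three leaves $\ell_H$. By \eqref{three} they stay in a compact set.

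\begin{prop}\label{diffeo}
The limit $h$ is a diffeomorphism from $X_\infty$ onto $Y\setminus\lambda$. On each half-plane $H$, its lift satisfies $d(h,\ell_H)\le Ce^{-\alpha\rho}$ for large $\rho$.
\end{prop}

\begin{proof}
The estimate is the limit of Lemma \ref{leaves}. The function $\Phi/\Psi_\infty$ has finite non-zero values at the punctures. So on each component $\Phi$ has as many zeroes as $\Psi_\infty$, and hence at least one. By Lemma \ref{embed}, $h$ is a local diffeomorphism. Being a limit of injective maps, it is injective on all of $X_\infty$.

Let $U$ be its image. The estimate shows that $\partial U\subset\lambda$. By ($*$) and \eqref{rho}, the area of $h_n(X_{t_n}\setminus K_R)$ is at most $Ce^{-\alpha R}$, so $U$ has full measure. Hence $U$ contains every component of $Y\setminus\lambda$.

If $U$ met $\lambda$, it would contain a closed ball $B$ centred on a non-singular leaf. Then $B\subset h_n(K_R)$ for all large $R$ and $n$. Since $h_n$ is injective, this contradicts the second statement of Lemma \ref{leaves}.
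\end{proof}

\textit{Remark.} Step 3 uses the target only through its area, the lengths of the $\lambda_i$, and the positions of the leaves. So it applies without change to harmonic maps $X_{t_n}\to Y_n$, where $Y_n\to Y$ in \Te space.

\subsection{Step 4: Comparison with the linear problem}

Where $\rho$ is large, let $p_n(z)$ be the nearest-point projection of $h_n(z)$ to $\ell(z)$. This is a measurable section of $\A$. By ($*$), Lemma \ref{leaves} and \eqref{theta}, on the disc of radius $2$ about $z$ it differs from a primitive of $\eta_n$ by at most $Ce^{-\alpha\rho(z)}$. That primitive is harmonic. So the convolution $p_n*k$, taken in a flat trivialization of $\A$, satisfies
\[
|d(p_n*k)-\eta_n|\le Ce^{-\alpha\rho}.
\]
Since the lifts $h_n$ are locally bounded, $p_n*k-u_0$ is bounded on each fixed collar $K_{R+1}\setminus K_R$ with $R$ large.

Fix such an $R$, and a smooth function $\chi$ equal to $0$ on $K_R$ and to $1$ outside $K_{R+1}$. Put $u_n'=u_0+\chi\,(p_n*k-u_0)$. By \eqref{rho}, we have $\|du_n'-\chi\eta_n\|\le C$, where norms and inner products are those of $L^2(X_{t_n})$.

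The section $\varphi=u_n-u_n'$ lies in $H^1_0$, so $\langle du_n,d\varphi\rangle=0$. The form $\eta_n$ is co-closed. Hence
\[
\|d\varphi\|^2=-\langle du_n',d\varphi\rangle
\le C\|d\varphi\|+\int_{K_{R+1}}|\varphi|\,|d\chi|\,|\eta_n|
\le C\|d\varphi\| .
\]
The last step is the Poincar\'e inequality on $K_{R+1}$ for a function vanishing on $G$. We conclude that
\begin{equation}\label{L2}
\|du_n-\chi\eta_n\|\le C .
\end{equation}
In particular the $u_n$ have bounded energy on $K_1$. Together with Step 2, this proves (a).

Convergence of either sequence implies that its energies on $K_1$ are bounded. For $h_n$ this is the interior estimate. For $u_n$, use minimality and compare with a section interpolating between $u_0$ and $u_n$. Part (c) now follows from Proposition \ref{diffeo}, from \eqref{bc}, and from \eqref{L2} and Fatou's lemma.

It remains to prove (b). If $u_n\to u$, then any two subsequential limits of $h_n$ are a bounded distance apart, by \eqref{near}. They agree by Lemma \ref{uniq}. If $h_n\to h$, then any two subsequential limits of $u_n$ differ by a harmonic section of $L$ of finite energy, by (c). Such a section is bounded near the punctures. It vanishes on $G$, so it is zero by the maximum principle. This proves Theorem \ref{thm1}. \qed

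\begin{proof}[Proof of Corollary \ref{cor1}]
(a) The cohomology of a cylinder is spanned by $[dx]$. So by hypothesis we may choose $u_0$ with $du_0=c_i\,dx+c_i'\,dy$ on each $S_i$; the first coefficient is forced by \eqref{length}. This section is harmonic on every $X_t$, so $u_t=u_0$. It converges to a section with $du=c_i\,dx$.

(b) Suppose that $h_{t_n}$ converges, and fix $\epsilon>0$. By Step 1, for large $R$ and $n$ we have $|\partial_xu_n-c_i|\le\epsilon$ on $S_i\setminus K_R$. Each passage of a leaf through $K_R$ has bounded length and changes $u_n$ by a bounded amount. The gaps between passages tend to infinity with $n$. For fixed $n$, the difference $u_n-u_0$ is bounded. Hence the averages of $\partial_xu_0$ along long leaf segments tend uniformly to $c_i$.

By \eqref{length}, $\len_Y(\mu)=c_i\int dx\,d\mu$ for every transverse measure $\mu$ on $\lambda_i$. This prescribes the ratio of the lengths of two non-proportional measures. That ratio is a non-constant real-analytic function of $Y$ \cite{Ke}.
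\end{proof}

\section{Proof of Theorem \ref{thm2}: The threshold}

In this section $\Psi$ has no horizontal saddle connection, and either
\begin{itemize}
\item[(I)] all its zeroes are simple, or
\item[(II)] $g=2$ and $\Psi$ is the square of an abelian differential with a double zero.
\end{itemize}
There is then a single component $S_1$, and we write $c=c_1$. Let $\hat X_t$ be the orientation double cover of $X_t$ in case (I), and $X_t$ itself in case (II). In both cases $d\xi$ is an abelian differential on $\hat X_t$ with double zeroes. The group $H^1(S\setminus G;L)$ is the anti-invariant cohomology of $\hat X_t$ in case (I), and is $H^1(S;\mathbb R)$ in case (II).

Write $\sigma(Y)=c[dx]+c'[dy]+\delta$, where $\delta$ lies in the symplectic complement $V$ of $[dx]$ and $[dy]$. Let $\omega_t$ be the holomorphic form on $\hat X_t$ whose real part represents $\delta$. Its $L^2$ norm is $N(t)$.

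At each zero $p$ of $d\xi$, choose the coordinate $z$ with $\xi=z^3$ that is positive along a fixed horizontal separatrix. The form $\omega_t$ is odd under $z\mapsto-z$, which is the deck involution in case (I) and the hyperelliptic involution in case (II). So
\[
\omega_t=\big(a_p(t)+O(z^2)\big)\,dz .
\]
Let $a(t)=(a_p(t))_p$. Let $r=r(t)$ be half the length of the shortest saddle connection on $\hat X_t$. Then $r\to\infty$ and $r\le Ct^{1/2}$.

\subsection{The leading coefficient}

\begin{lem}\label{hodge}
We have $C^{-1}N\,r^{2/3}t^{-1/2}\le|a|\le CN\,r^{-1/3}$. On the disc $|z|\le r^{1/3}$ about $p$,
\[
\Big|\frac{\omega_t}{d\xi}-\frac{a_p}{3z^2}\Big|\le C|a|\,r^{-2/3}.
\]
\end{lem}

\begin{proof}
Put $\varrho=r^{1/3}$. The discs $|z|<\varrho$ are embedded and disjoint. So $N^2\ge\pi\varrho^2|a_p|^2$, which is the upper bound.

Let $F=\omega_t/d\xi$. On the disc about $p$, the function $F_p=F-a_p/(3z^2)$ is holomorphic. Let $m$ be the oscillation of $F$ outside the discs $|z|<\epsilon\varrho$. The oscillation of $F_p$ on $|z|=\varrho$ is at most $m+|a|\varrho^{-2}$. By the Schwarz lemma, its oscillation on $|z|=\epsilon\varrho$ is at most $2\epsilon$ times this. Lemma \ref{diam} gives
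\[
m\le C\big(\epsilon\,(m+|a|\varrho^{-2})+|a|(\epsilon\varrho)^{-2}\big).
\]
Choosing a small fixed $\epsilon$, we get $m\le C|a|\varrho^{-2}$.

So there is a constant $b$ that is within $C|a|\varrho^{-2}$ of $F$ outside the discs $|z|<\varrho$, and of $F_p$ inside them. Since $\delta\in V$, the function $F$ has mean zero, and so does $z^{-2}$ on each disc. Hence $|b|\le C|a|\varrho^{-2}$. This proves the pointwise estimate. It also gives
\[
N^2=\int|F|^2\le C|a|^2(t\varrho^{-4}+\varrho^2)\le C|a|^2t\varrho^{-4},
\]
which is the lower bound.
\end{proof}

\begin{prop}\label{coef}
In cases (I) and (II), the maps $h_{t_n}$ have bounded energy on $K_1$ if and only if $a(t_n)$ is bounded. They converge if and only if $a(t_n)$ converges. If $a(t_n)\to(a_p)$, then on the plane about $p$, and modulo forms that are square-integrable near infinity,
\begin{equation}\label{pp}
2\sqrt\Phi=(3cz^2+a_p)\,dz .
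\end{equation}
\end{prop}

\begin{proof}
There is a section $u_t^*$ of $\A$ with $du_t^*=c\,dx+c'\,dy+\re\omega_t$, because this form represents $\sigma(Y)$. It is harmonic. Trivialize $\A$ near $p$ on $\hat X_t$. In case (I) the monodromy of $\A$ about the zero is a reflection, and we take its fixed point as origin. Then $u_t^*$ is odd, so it vanishes at $p$. In case (II) the monodromy is trivial, and we add a constant so that $u_t^*(p)=0$. By Lemma \ref{hodge},
\[
u_t^*=\re(cz^3+a_pz)+O\big((t^{-1}+|a|r^{-2/3})|z|^3\big)\qquad\text{on }|z|\le r^{1/3}.
\]
The maximum principle gives
\[
\sup|u_t-u_t^*|\le\sup_G|u_0-u_t^*|\le C(1+|a|).
\]

If $a(t_n)$ is bounded, then the $u_{t_n}$ are locally bounded, and so are their energies. If $a(t_n)\to(a_p)$, then every limit of the $u_{t_n}$ differs from $\re(cz^3+a_pz)$ by a bounded function. Together with the boundary values, this determines the limit. Different vectors $(a_p)$ give different limits.

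Suppose that $|a(t_n)|\to\infty$. Along a subsequence, $u^*_{t_n}/|a(t_n)|$ converges on one of the planes to a non-zero linear function of $z$. If the $u_{t_n}$ were locally bounded, the last inequality would bound this linear function on the whole plane, which is absurd. The proposition now follows from Theorem \ref{thm1}.
\end{proof}

\subsection{Which classes occur}

\begin{lem}\label{occur}
In cases (I) and (II), $\sigma(Y)$ depends real-analytically on $Y$. Every class near $[dx]$ equals $\sigma(Y)$ for some $Y$ such that $Y\setminus\lambda$ consists of regular ideal polygons.
\end{lem}

\begin{proof}
Add diagonals to make $\lambda$ maximal. The holonomy of $\A$ is linear in the shearing cocycle of $Y$, and the shearing cocycle is a real-analytic coordinate system on \Te space \cite[Theorem A]{Bon}. In case (I), $\sigma(Y)$ is the shearing cocycle itself.

A class near $[dx]$ is the real part of the period coordinates of a differential $\Psi'$ with the same horizontal foliation as $\Psi$. Calderon and Farre \cite[\S1]{CF} show that every differential without horizontal saddle connections arises from a hyperbolic surface in the following way. Its horizontal lamination cuts that surface into regular ideal polygons, and its vertical foliation is the horocyclic foliation. For the surface $Y$ corresponding to $\Psi'$, the class $\sigma(Y)$ is the given one.
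\end{proof}

\subsection{Typical rays}

The unit-area surfaces with a saddle connection shorter than $\epsilon$ form a set of measure $O(\epsilon^2)$ \cite{MS}. By the Borel--Cantelli lemma, $r(t)=t^{1/2-o(1)}$ for almost every $\Psi$. The \Te distance from $X_1$ to $X_t$ is $\frac12\log t$. So by Oseledets' theorem, for almost every $\Psi$ and every non-zero $\delta\in V$ we have $N(t)=t^{\theta/2+o(1)}$. Here $\theta$ is an exponent of the Kontsevich--Zorich cocycle on $V$. Lemma \ref{hodge} gives
\[
|a(t)|=t^{(\theta-1/3)/2+o(1)} ,
\]
while $a\equiv0$ if $\delta=0$. Proposition \ref{coef} proves (a) and (b). In (a), $\Phi$ is a linear polynomial on each plane of $X_\infty$, so \eqref{pp} with $a_p=0$ determines it.

Let $g=2$. The quotient by the hyperelliptic involution identifies the principal stratum locally with the stratum $\mathcal Q(1^2,-1^6)$ on the sphere, compatibly with period coordinates. So the two strata have the same anti-invariant exponents $1,\theta_2,\theta_3$. In genus zero, the formula of Eskin--Kontsevich--Zorich \cite[Theorem 2]{EKZ} says that their sum is $\frac14\sum 1/(d_j+2)$, taken over the singularities of odd order $d_j$. Thus
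\[
1+\theta_2+\theta_3=\tfrac14\big(\tfrac23+6\big)=\tfrac53 .
\]
The spectrum is simple \cite[Theorem 10.1]{BDGGS}, so $\theta_3<1/3<\theta_2$. Hence $\theta>1/3$ unless $\delta$ lies in the Oseledets hyperplane of $V$, where $\theta\le\theta_3$. The corresponding hyperplane of classes $\sigma$ contains $[dx]$, so it is attained, by Lemma \ref{occur}. \qed

\section{Proof of Theorem \ref{thm3}: Examples}

\subsection{Construction of the rays}

Take the L-shaped translation surface made of three unit squares. It has genus two and one double zero $p$. Let $A_1,A_2$ be the core curves of its horizontal cylinders, of lengths $2$ and $1$, and let $B_1,B_2$ be the vertical ones. As in Thurston's construction, there are affine multitwists $T$ and $T'$ with derivatives
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$.
The first fixes $A_1$ and $A_2$, and
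\[
TB_1=B_1+A_1+2A_2,\qquad TB_2=B_2+A_1 .
\]
The second acts in the same way with $A$ and $B$ exchanged. The classes $A_1-2A_2$ and $B_1-2B_2$ span the Poincar\'e dual of $V$. In this basis $T$ and $T'$ act by
$\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$.
So the derivative of $\phi=T^kT'$ has trace $2+4k$, and the action of $\phi$ on $V$ has trace $2+k$.

We take $k=-2$, $k=-5$ and $k=1$ for the first, second and third axis. Each $\phi$ is pseudo-Anosov. Apply an element of $\mathrm{SL}_2(\mathbb R)$ so that its derivative becomes $\pm\operatorname{diag}(\Lambda^{-1},\Lambda)$ with $\Lambda>1$. We are in case (II) of \S5. The map $\phi:X_{\Lambda^2t}\to X_t$ is conformal and scales the flat metric by $\Lambda^{-1}$. In particular $r(t)$ is comparable to $t^{1/2}$.

If $k=-2$, then $\phi$ has finite order on $V$. So $N(t)$ is bounded, and $a(t)\to0$ by Lemma \ref{hodge}. This proves (a).

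In the other two cases, let $\mu^{\pm1}$ be the eigenvalues of $\phi^*$ on $V$, with $|\mu|>1$, and let $\delta_\pm$ be corresponding eigenvectors. Let $a_\pm(t)$ be the coefficient $a(t)$ of the class $\delta_\pm$. It is continuous in $t$, and it never vanishes, by Lemma \ref{hodge}.

Suppose that $\phi$ moves the six horizontal separatrices $j$ steps counterclockwise. In the coordinates $z$, the map $\phi$ is multiplication by $\Lambda^{-1/3}e^{ij\pi/3}$. Pulling back holomorphic forms, we find
\begin{equation}\label{rec}
a_\pm(\Lambda^2t)=\mu^{\mp1}\Lambda^{-1/3}e^{ij\pi/3}\,a_\pm(t).
\end{equation}
Thus $a(t)=\beta\,a_-(t)+o(1)$, where $\beta=\beta(Y)$ is the coefficient of $\delta_-$ in $\sigma(Y)$. By Lemma \ref{occur}, $\beta\ne0$ for generic $Y$.

If $k=-5$, the traces are $-18$ and $-3$. Since $3^3-3\cdot3=18$, we have $\mu=-\Lambda^{1/3}$. Each of $T^{-5}$ and $T'$ turns every direction at $p$ counterclockwise through an angle in $[0,\pi)$. An eigendirection with negative eigenvalue is turned through an odd multiple of $\pi$, hence through $\pi$. So $j=1$, and
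\begin{equation}\label{rot}
a_-(\Lambda^2t)=e^{4\pi i/3}a_-(t).
\end{equation}
Therefore $a(t)$ is bounded, and if $\beta\ne0$ it accumulates on a non-constant closed curve. Proposition \ref{coef} proves (b).

\subsection{No subsequence converges}

If $k=1$, then $\Lambda=3+2\sqrt2<\mu^3$, where $\mu=(3+\sqrt5)/2$. Let $\beta\neq0$. By \eqref{rec}, $|a(t)|\to\infty$, so the energy of $h_t$ on $K_1$ tends to infinity.

Suppose that there are maps $\psi_n$ as in (c), with limit $h$. After solving a Beltrami equation and shrinking the discs, we may assume that they are conformal. By Lemma \ref{embed} and Sard's theorem, $h$ is a harmonic diffeomorphism from $\C$ onto the hexagon.

By uniqueness, $h_t$ intertwines the hyperelliptic involutions of $X_t$ and $Y$. The lift of the first involution that fixes a lift of $p$ corresponds to a half-turn of $\HH$ preserving the lifted hexagon. So $h_t(p)$ is the centre of that half-turn, a point of $Y\setminus\lambda$ that does not depend on $t$. Hence there are points $\zeta_n\to\zeta_0$ with $\psi_n(\zeta_n)=p$.

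The flat surfaces $X_t$, rescaled to a fixed area, stay in a compact subset of their stratum. So $\hat z=t^{-1/6}z$ is a coordinate on a disc of fixed radius about $p$. By the Schwarz lemma and the Koebe distortion theorem, there are $\epsilon_n\to0$ in $\C^*$ such that
\[
\hat z\circ\psi_n(\zeta)=\epsilon_n\big(\zeta-\zeta_0+o(1)\big)\qquad\text{locally uniformly.}
\]

Choose a basis of holomorphic forms $\nu_0=(1+O(\hat z^2))\,d\hat z$ and $\nu_1=\hat z^2d\hat z$ from a compact family. In genus two we can write
\[
\Phi_n=\beta_0\nu_0^2+\beta_1\nu_0\nu_1+\beta_2\nu_1^2 .
\]
The energy of $h_n$ is at most that of $f$, which is $O(t_n)$. So $|\beta_2|\le Ct_n$. The pull-backs of the three products, divided by $\epsilon_n^2$, $\epsilon_n^4$ and $\epsilon_n^6$, converge to $(\zeta-\zeta_0)^{m}d\zeta^2$ for $m=0,2,4$. These limits are linearly independent. Hence the Hopf differential of $h$ is a polynomial of degree at most four, and its quartic coefficient is $\lim\beta_2\epsilon_n^6$.

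By Proposition \ref{poly} the degree is exactly four. So $t_n^{1/6}|\epsilon_n|$ is bounded below, and $K_1$ lies in the image under $\psi_n$ of a fixed disc. The energies of the $h_n$ on $K_1$ are then bounded. This contradiction proves (c).

\subsection{Harmonic map rays}

We need one more lemma. Its proof uses a simple case of the large-scale asymptotics studied in \cite{Al}.

\begin{lem}\label{hex}
Let $q$ be an even polynomial quadratic differential of degree four that is not a monomial. Then for some $s\ge1$, the ideal hexagon determined by $sq$ is not regular.
\end{lem}

\begin{proof}
Suppose not, and let $f_s$ be a harmonic diffeomorphism from $\C$ onto a fixed regular hexagon $P$, with Hopf differential $sq$. By uniqueness, $f_s$ intertwines $z\mapsto-z$ with the half-turn of $P$.

Let $s\to\infty$, and rescale about a zero $z_j$ of order $m_j$. By \eqref{energy}, Lemma \ref{embed} and Proposition \ref{poly}, a subsequence converges, up to isometries, to the harmonic embedding with Hopf differential $\zeta^{m_j}d\zeta^2$. So $P$ contains a ball of definite radius about $f_s(z_j)$. This point therefore stays in a compact part of $P$, and no isometries are needed.

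The limit images are disjoint regular ideal $(m_j+2)$-gons $P_j\subset P$, of total area $4\pi$. They tile $P$, and the tiling is invariant under the half-turn. A quadrilateral tile would be either one half of $P$, or the \emph{rectangle} spanned by two opposite sides. Neither is regular, as their cross-ratios show. So $q$ has four simple zeroes, and the tiles are triangles. The two tiles adjacent to the centre of $P$ form a rectangle.

Consider a saddle connection of $q$ from $z_j$ to $z_l$. If it is not vertical, Proposition \ref{gest} shows that its image, apart from two end pieces of bounded length, has small curvature and length tending to infinity. This is impossible, because $f_s(z_j)$ and $f_s(z_l)$ converge. So it is vertical.

By Proposition \ref{gest} again, the part at $sq$-distance more than $R$ from its ends has an image of length at most $Ce^{-\alpha R}$. In the limit map at $z_j$, reflection symmetry shows that a vertical separatrix is mapped onto the perpendicular from the centre of $P_j$ to a side. The same holds at $z_l$. So $P_j$ and $P_l$ share a side, and their perpendiculars to it have the same foot. Their union is thus a regular quadrilateral.

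The saddle connections connect all four zeroes, and the adjacency graph of the tiles is a tree. Hence every adjacent pair of tiles forms a regular quadrilateral. This contradicts the presence of the rectangle.
\end{proof}

To prove (d), take $k=-5$. By Lemma \ref{occur}, choose $Y$ with $\beta\ne0$ and with $Y\setminus\lambda$ a regular hexagon. By \eqref{rot} and Proposition \ref{coef}, the maps $h_t$ converge along $t=\Lambda^{6n}$ and along $t=\Lambda^{6n+2}$. Call the limits $h$ and $h'$. Their coefficients in \eqref{pp} are $a\ne0$ and $e^{4\pi i/3}a$. The Hopf differential $\Phi$ of $h$ is an even quartic polynomial, and it is not a monomial.

The rotation $\mathsf r(z)=e^{4\pi i/3}z$ moves the six half-planes by four steps. Let $\mathsf R$ be the rotation of the hexagon that moves the sides $\ell_H$ in the same way. It preserves the horocycles, so it acts on the bundle of leaves over $X_\infty\setminus G$. Let $u$ and $u'$ be the limit sections. By \eqref{pp}, the sections $\mathsf R^{-1}u\,\mathsf r$ and $u'$ differ near infinity by a harmonic function of finite energy, which is bounded. By \eqref{near} and Lemma \ref{uniq}, $h'=\mathsf R^{-1}h\,\mathsf r$. So the Hopf differential of $h'$ is $\mathsf r^*\Phi$.

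Suppose that for every $s\geq1$ the surfaces $Y_{s,t}$ converge to some $Y_s$. The harmonic maps $X_t\to Y_{s,t}$ have bounded energy on $K_1$, by \eqref{energy}. Apply Proposition \ref{diffeo}, and the remark after it, along the two sequences of times. We obtain two harmonic diffeomorphisms from $\C$ onto $Y_s\setminus\lambda$, with Hopf differentials $s\Phi$ and $\mathsf r^*(s\Phi)$. They match half-planes with sides in the same way.

By the uniqueness in Proposition \ref{poly}, the hexagon $Y_s\setminus\lambda$ has an isometry that moves its sides by four steps. Since $\Phi$ is even, it also has one that moves them by three. So it is regular, for every $s\ge1$. This contradicts Lemma \ref{hex}, and completes the proof of Theorem \ref{thm3}. \qed

\end{document}
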